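\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nilp}{\operatorname{nilp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Type II monodromy and the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We show by elementary Hodge theory that the logarithmic monodromy of a type II degeneration of compact hyperk\"ahler manifolds has the same Jordan form on the total cohomology as cup-product with the symplectic form. The theorem of Huybrechts and Mauri \cite{HM} on Nagai's conjecture then follows from a rank count and, for its conditional part, from the binomial formula. The proof does not use the Looijenga--Lunts--Verbitsky algebra, Torelli theorems, arithmetic groups, or limit mixed Hodge structures.
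\end{abstract}

\maketitle

\section{Introduction}

Consider a degeneration $\kx\to\Delta$, not necessarily projective, of compact hyperk\"ahler manifolds of dimension $2n$, and fix a smooth fibre $X$ with symplectic form $\sigma$. As usual, the monodromy $T$ on $H^\ast(X,\CC)$ is assumed to be unipotent. We write $N\coloneqq\log T$, denote by $N_d$ its restriction to $H^d(X,\CC)$, and let $\nilp(N_d)$ be the largest $i$ with $N_d^i\ne0$. The degeneration is of type I, II, or III according to whether $\nilp(N_2)$ is $0$, $1$, or $2$. The type is expected to govern all even degrees \cite{Nagai}.

\begin{conj}[Nagai]
For all $k\leq n$ one has $\nilp(N_{2k})=k\cdot\nilp(N_2)$.
\end{conj}

Types I and III are settled, see the work of Koll\'ar, Laza, Sacc\`a, and Voisin \cite{KLSV} and of Soldatenkov \cite{Sold}. Green, Kim, Laza, and Robles \cite{GKLR} verified the conjecture for the known deformation types. For arbitrary type II degenerations there is the following result \cite[Thm.\ 1.2]{HM}, parts of which had been obtained by Harder \cite{Harder} for good degenerations.

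\begin{thm}[Huybrechts--Mauri]\label{thm:main}
A type II degeneration satisfies
$$\nilp(N_{2n})=n\quad\text{and}\quad\nilp(N_{2k})\leq n-1\ \text{ for }k<n.$$
Suppose moreover that, for some isotropic class $0\ne\beta\in H^{1,1}(X)$,
\begin{equation}\label{eq:extra}
\{\gamma\in H^{r,s}(X)\mid \beta\,\gamma=\bar\sigma\,\gamma=0\}=0\quad\text{whenever }r+s\leq 2n-2.
\end{equation}
Then $\nilp(N_{2k})=k$ for all $k\leq n$.
\end{thm}

This note gives a simpler proof, obtained by looking at all degrees at once. Let $L_x$ denote cup-product with a class $x$.

\begin{thm}\label{thm:Jordan}
For a type II degeneration, $N$ and $L_\sigma$ are conjugate as endomorphisms of the ungraded vector space $H^\ast(X,\CC)$. In particular,
$$N^{n+1}=0\quad\text{and}\quad\rk(N^n)=n+1.$$
\end{thm}

Products of classes of degree two already force $N^n$ to have rank $n+1$ on $H^{2n}(X,\CC)$. So $N^n$ must vanish in every other degree, which is the unconditional part of Theorem \ref{thm:main}. The conditional part is a formal consequence of $N^{n+1}=0$.
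\smallskip

Theorem \ref{thm:Jordan} comes from three conjugations
$$N\sim M_\beta\sim L_\beta\sim L_\sigma,$$
where $M_\beta$ is contraction with a Kodaira--Spencer class. None of the three is new on its own. The first is \cite[Cor.\ 2.10]{HM}. The second is Verbitsky's comparison of the Yukawa product with the cup-product \cite{VerbMirror}. The third is \cite[Prop.\ 2.2]{HM2} and goes back to Shen and Yin \cite{SY}. Our contribution is to string them together and count ranks, which replaces the computations in \cite[Prop.\ 2.4 \& Rem.\ 2.7]{HM}, and to give short direct proofs of the first and the third.

In \cite{HM} the first conjugation rests on the Looijenga--Lunts--Verbitsky (LLV) algebra \cite{LL,Verb}, on Soldatenkov's theorem that it contains $N$, on the arithmeticity of the monodromy group combined with Borel density, and on the limit Hodge numbers of $H^2$. One can also bound $N$ by means of the weights of the LLV algebra and their Weyl group symmetry, cf.\ \cite{GKLR,SY2,Mauri}. From that point of view, Theorem \ref{thm:Jordan} reflects the fact that $N$ and $L_\sigma$ are both long root vectors, but this again presupposes the structure theorem for the LLV algebra and Soldatenkov's theorem. The argument below needs only classical Hodge theory, linear algebra, and the two basic facts recalled in Section \ref{sec:basic}.
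\smallskip

As the rank count is insensitive to parity, it also gives the bounds in odd degree of \cite[Thm.\ 4.1]{HM}, see Section \ref{sec:odd}.

\section{Even degree}

We abbreviate $H^\ast\coloneqq H^\ast(X,\CC)$ and $H^{r,s}\coloneqq H^{r,s}(X)$. \emph{Derivations} and \emph{automorphisms} are those of the algebra $H^\ast$ and are understood to preserve the degree. Being the logarithm of a real unipotent automorphism, $N$ is a real nilpotent derivation. Unless stated otherwise, the degeneration is of type II.

\subsection{}\label{sec:basic}
We use the following results of Beauville \cite{Beauville} and Fujiki \cite{Fujiki}.
\begin{itemize}
\item[(a)] The classes $1,\bar\sigma,\ldots,\bar\sigma^n$ form a basis of $\bigoplus_s H^{0,s}$.
\item[(b)] There is a quadratic form $q$ of signature $(3,b_2-3)$ on $H^2(X,\RR)$ with $\int_Xx^{2n}=c\,q(x)^n$ for a constant $c>0$. The class $\sigma$ is isotropic and orthogonal to $H^{1,1}$, and can be scaled such that $q(\sigma,\bar\sigma)=1$.
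\end{itemize}
Since $\sigma$ is non-degenerate, $\sigma^j\colon\Omega_X^{n-j}\to\Omega_X^{n+j}$ is an isomorphism of bundles. Hence
\begin{equation}\label{eq:HL}
L_\sigma^j\colon H^{n-j,s}\xrightarrow{\ \sim\ }H^{n+j,s}\quad\text{and}\quad
L_{\bar\sigma}^j\colon H^{r,n-j}\xrightarrow{\ \sim\ }H^{r,n+j}.
\end{equation}
The Lie algebra $\mathfrak{so}(H^2,q)\simeq\bigwedge^2H^2$ is spanned by the operators
$$E_{u,v}\colon x\longmapsto q(v,x)\,u-q(u,x)\,v,\qquad u,v\in H^2.$$
The normal form in the next lemma is due to Schreieder and Soldatenkov \cite[Prop.\ 4.1]{SS}. Here we read it off from the signature.

\begin{lem}\label{lem:normal}
Every nilpotent derivation is $q$-skew on $H^2$. Moreover, $N_2=E_{u,v}$ for a basis $u,v$ of a real isotropic plane, and $b_2\geq5$.
\end{lem}

\begin{proof}
A nilpotent derivation $D$ kills the line $H^{4n}$. By (b), the automorphisms $\exp(tD)$ therefore preserve $q^n$, and so by continuity $q$.

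Thus $N_2$ is skew. In particular, its rank is even, and $N_2^2=0$ makes its image isotropic. A real isotropic subspace has dimension at most $\min\{3,b_2-3\}$. Hence $\rk(N_2)=2$ and $b_2\geq 5$. Finally, an element of $\bigwedge^2H^2(X,\RR)$ of rank two is decomposable.
\end{proof}

\subsection{}
Under $\sigma\colon T_X\simeq\Omega_X$, a class $\beta\in H^{1,1}$ corresponds to a class in $H^1(X,T_X)$, which acts on the Dolbeault algebra $\bigoplus H^s(X,\Omega^r_X)=H^\ast$ by contraction. Call this operator $M_\beta$. Up to a scalar it is the operator $M$ of \cite{HM}. The map $\Phi$ in the following proof is the `Serre duality operator' of \cite{VerbMirror}.

\begin{lem}\label{lem:M}
For every $\beta\in H^{1,1}$, the operator $M_\beta$ is a derivation of bidegree $(-1,1)$ which restricts to $E_{\beta,\bar\sigma}$ on $H^2$. As a linear endomorphism of $H^\ast$ it is conjugate to $L_\beta$.
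\end{lem}

\begin{proof}
In a local holomorphic frame $(e_j)$ of $T_X$, a Dolbeault representative of $\beta$ reads $\sum\varphi_j\wedge\iota_{e_j}\sigma$ with $\bar\partial$-closed $(0,1)$-forms $\varphi_j$. By definition, $M_\beta$ is induced by $\sum\varphi_j\wedge\iota_{e_j}$. This is a globally defined derivation of the algebra of forms. It has bidegree $(-1,1)$ and commutes with $\bar\partial$. Clearly, $M_\beta(\sigma)=\beta$ and $M_\beta(\bar\sigma)=0$. For $x\in H^{1,1}$ the class $M_\beta(x)$ is a multiple of $\bar\sigma$, and by Lemma \ref{lem:normal} the coefficient is $q(M_\beta x,\sigma)=-q(x,\beta)$. So $M_\beta=E_{\beta,\bar\sigma}$ on $H^2$.

For $(0,s)$-forms $\varphi$ and vector fields $v_i$ of type $(1,0)$, put
$$\Phi(\varphi\wedge\iota_{v_1}\sigma\wedge\cdots\wedge\iota_{v_r}\sigma)\coloneqq\varphi\wedge\iota_{v_1}\cdots\iota_{v_r}(\sigma^n).$$
This is the isomorphism of Dolbeault complexes given by the holomorphic bundle isomorphisms $\Omega_X^r\simeq\bigwedge^rT_X\simeq\Omega_X^{2n-r}$. By construction, $\Phi(\iota_v\sigma\wedge\alpha)=\iota_v\Phi(\alpha)$ for all forms $\alpha$. Therefore, $\Phi\circ L_\beta=M_\beta\circ\Phi$.
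\end{proof}

\subsection{}
The operators $M_\beta$ also supply all the automorphisms we need. For other constructions see \cite{LL,Verb} and \cite[Prop.\ 2.8]{HM}.

\begin{lem}\label{lem:Witt}
Every linear isomorphism between two isotropic lines, or between two isotropic planes, in $H^2$ extends to an automorphism of $H^\ast$ preserving $q$.
\end{lem}

\begin{proof}
By Witt's theorem the isomorphism extends to an isometry of $H^2$. As $b_2\geq5$, some non-isotropic vector is orthogonal to the given line or plane. Using its reflection if necessary, we can take the isometry in ${\rm SO}(H^2,q)$.

The derivations $M_\beta$ and their complex conjugates restrict to the operators $E_{\beta,\bar\sigma}$ and $E_{\gamma,\sigma}$ with $\beta,\gamma\in H^{1,1}$. These generate $\mathfrak{so}(H^2,q)$, for
$$[E_{\beta,\bar\sigma},E_{\gamma,\sigma}]=E_{\gamma,\beta}+q(\beta,\gamma)\,E_{\sigma,\bar\sigma}$$
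gives first $E_{\sigma,\bar\sigma}$, by taking $\beta=\gamma$ non-isotropic, and then all $E_{\gamma,\beta}$. So their exponentials generate the connected group ${\rm SO}(H^2,q)$. Each of these exponentials extends to an automorphism of $H^\ast$, namely the exponential of the corresponding derivation.
\end{proof}

\subsection{}
Next we compare $N$ with $M_\beta$. The idea of controlling symmetries that are trivial on $H^2$ by the Hodge--Riemann relations is Verbitsky's \cite[Thm.\ 3.5]{VerbTor}, and it also underlies \cite{Sold}. Taking traces allows us to apply it without arithmetic groups.

\begin{prop}\label{prop:conj}
Let $0\ne\beta\in H^{1,1}$ be isotropic. Then $gNg^{-1}=M_\beta$ for some automorphism $g$ of $H^\ast$.
\end{prop}

\begin{proof}
Write $N_2=E_{u,v}$ and use Lemma \ref{lem:Witt} to choose $g$ with $g(u)=\beta$ and $g(v)=\bar\sigma$. Then $gNg^{-1}-M_\beta$ belongs to the space $\kk$ of derivations that vanish on $H^2$. We show that the trace form $\tr(AB)$ on ${\rm End}(H^\ast)$ is non-degenerate on $\kk$, and that $M_\beta$ and $gNg^{-1}$ are both orthogonal to $\kk$. This forces their difference to be zero. Note that $\kk$ is the complexification of its real part $\kk_\RR$ and that its elements commute with all $L_x$, $x\in H^2$.
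\smallskip

(i) \emph{$M_\beta$ is orthogonal to $\kk$.} The Lefschetz decomposition resulting from (\ref{eq:HL}) expresses the Hodge filtration in terms of $L_\sigma$, as in \cite[Prop.\ 2.6]{Fujiki}:
$$\bigoplus_{r\geq p,\,s}H^{r,s}=\sum_{j\geq0}\sigma^j\cdot{\rm Ker}\bigl(L_\sigma^{\,n-p+2j+1}\bigr),$$
where kernels of non-positive powers are read as zero. So every $K\in\kk_\RR$ preserves this filtration and, being real, each $H^{r,s}$. Then $M_\beta K$ has bidegree $(-1,1)$ and hence trace zero.
\smallskip

(ii) \emph{The trace form is negative definite on $\kk_\RR$.} Let $\omega$ be a K\"ahler class. Any $K\in\kk_\RR$ commutes with $L_\omega$ and thus preserves the primitive part of each $H^{r,s}$, $r+s\leq 2n$. Since $K$ is a derivation that kills $H^{4n}=\CC\,\omega^{2n}$, it is skew for the Hodge--Riemann form $\int_X\alpha\,\overline{\alpha'}\,\omega^{2n-r-s}$ on this primitive part. Up to a constant, this form is hermitian and positive definite. Hence $K$ is diagonalizable on $H^\ast$ with purely imaginary eigenvalues, and $\tr(K^2)<0$ unless $K=0$.
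\smallskip

(iii) \emph{$gNg^{-1}$ is orthogonal to $\kk$.} The endomorphism $[N,\ ]$ of $\kk_\RR$ is nilpotent, and it is skew for the definite form in (ii). So it vanishes. Consequently, for all $K\in\kk$ the product $NK$ is nilpotent and has trace zero. Now use $g\,\kk\,g^{-1}=\kk$.
\end{proof}

\begin{remark}
Step (ii) also recovers the type I case \cite{KLSV,Sold}. Indeed, if $N_2=0$, then $N$ is a nilpotent element of $\kk_\RR$ and therefore zero.
\end{remark}

\subsection{\it Proof of Theorems \ref{thm:main} and \ref{thm:Jordan}}\label{sec:proof}
Fix any isotropic class $0\neq\beta\in H^{1,1}$, which exists as $b_2\geq5$, and let $M\coloneqq M_\beta$. By Lemma \ref{lem:Witt} some automorphism maps $\beta$ to $\sigma$. Together with Proposition \ref{prop:conj} and Lemma \ref{lem:M}, this gives
$$N\sim M\sim L_\beta\sim L_\sigma.$$
Now, $L_\sigma^{n+1}=0$, while $L_\sigma^n$ kills $H^{r,s}$ for $r>0$ and is injective on $H^{0,s}$ by (\ref{eq:HL}). So it has rank $n+1$ by (a). This proves Theorem \ref{thm:Jordan}.
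\smallskip

Since the first conjugation preserves degrees, it suffices to prove Theorem \ref{thm:main} for $M$. On $H^2$ we have $M^2=0$, and the image of $M$ is $W\coloneqq\langle\beta,\bar\sigma\rangle$. The Leibniz rule yields $M^k(x^k)=k!\,(Mx)^k$ for $x\in H^2$. Thus $M^k(H^{2k})$ contains $w^k$ for all $w\in W$ and, by polarization, the classes
$$\beta^a\bar\sigma^{k-a},\qquad a=0,\ldots,k.$$
They have distinct bidegrees. For $k\leq n$ they are non-zero: $\beta^a\ne0$ because $\sigma^a\ne0$, and $L_{\bar\sigma}^{n-a}$ is injective on $H^{a,a}$ by (\ref{eq:HL}). Hence
\begin{equation}\label{eq:lower}
\rk\bigl(M^k|_{H^{2k}}\bigr)\geq k+1\quad\text{for }k\leq n.
\end{equation}
In particular, $\nilp(N_{2k})\geq k$, and so $\nilp(N_{2n})=n$. Moreover, for $k=n$ the inequality (\ref{eq:lower}) exhausts the total rank $n+1$ of $M^n$. Therefore,
\begin{equation}\label{eq:vanish}
M^n=0\ \text{ on }H^d\ \text{ for all }d\ne2n,
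\end{equation}
which is the second assertion.
\smallskip

For the last one, let $w=Mx\in W$. The class $e^x\in H^\ast$ is a unit, and $M(e^x\alpha)=e^x(M\alpha+w\alpha)$. So $M+L_w$ is conjugate to $M$, whence $(M+L_w)^{n+1}=0$. The two summands commute, because $Mw=0$, and they have degrees zero and two. Each term of the binomial expansion thus vanishes separately:
$$L_w^{n-k}\circ M^{k+1}=0\quad\text{for all }w\in W\text{ and }0\leq k\leq n.$$
By polarization, every class in $M^{k+1}(H^{2k})$ is killed by all monomials of degree $n-k$ in $\beta$ and $\bar\sigma$. But if $\beta$ satisfies (\ref{eq:extra}), a non-zero class of degree at most $2n-2$ remains non-zero after multiplication by at least one of $\beta$ and $\bar\sigma$, as one sees from its Hodge components. Applying this $n-k$ times shows $M^{k+1}(H^{2k})=0$. Together with (\ref{eq:lower}) we obtain $\nilp(N_{2k})=k$.\qed

\section{Odd degree}\label{sec:odd}

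The same argument proves \cite[Thm.\ 4.1]{HM}. As $H^1=0$, we may start in degree three.

\begin{thm}[Huybrechts--Mauri]
For a type II degeneration and $2\leq k\leq n$ one has $\nilp(N_{2k-1})\leq\min\{2k-3,n-1\}$. If \emph{(\ref{eq:extra})} holds, then $\nilp(N_{2k-1})\leq k-1$.
\end{thm}

\begin{proof}
Once more we replace $N$ by $M$. The bound $n-1$ is part of (\ref{eq:vanish}). The bound $2k-3$ holds because $M$ has bidegree $(-1,1)$ and $H^{2k-1,0}=H^{0,2k-1}=0$ by (a).

Multiplication by $e^x$, $x\in H^2$, preserves the odd cohomology. So there (\ref{eq:vanish}) implies $(M+L_w)^n=0$ and thus $L_w^{n-k}\circ M^k=0$ for all $w\in W$. As in Section \ref{sec:proof}, applying (\ref{eq:extra}) in the degrees $2k-1,2k+1,\ldots,2n-3$ gives $M^k(H^{2k-1})=0$.
\end{proof}

\end{document}
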